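\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\P{\mathscr P_2}
\def\sd{\mathsf d}
\def\RCD{\mathrm{RCD}(K,\infty)}
\def\vol{\mathrm{vol}}
\let\e\varepsilon
\let\ph\varphi

\begin{document}

\title[From large deviations to gradient flows for arbitrary data]{The passage from large deviations to the Wasserstein gradient flow for arbitrary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_h$ be the large-deviations rate functional of independent diffusing particles over a time step $h$, and let $K_h$ be the functional minimized in one step of the entropy-Wasserstein gradient flow. Adams, Dirr, Peletier, and Zimmer proved that $J_h$ and $\frac12K_h$ have the same Gamma-expansion as $h\to0$ for nearly constant densities on an interval. They suggested that this might hold for all measures on $\R^d$ with finite second moment. We prove that it does, that the expansion also holds pointwise, and that the same is true on every $\RCD$ space.

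We then remove the curvature bound. For diffusion in a locally Lipschitz potential on an arbitrary complete Riemannian manifold, the Gamma-expansion holds for all initial data of finite entropy if and only if the invariant measure has at most Gaussian volume growth.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Particles and gradient flows}

A large cloud of independent Brownian particles spreads according to the equation $\partial_t\rho=\Delta\rho$. A time step of length $h$ has two variational descriptions. In the probabilistic one, the empirical measure of $n$ particles moves from $\rho_0$ to $\rho$ with a probability of order $\exp[-nJ_h(\rho\,;\rho_0)]$. In the scheme of Jordan, Kinderlehrer, and Otto~\cite{JKO}, the step consists in minimizing
\[
K_h(\rho\,;\rho_0):=\frac1{2h}W(\rho_0,\rho)^2+E(\rho)-E(\rho_0),
\]
where $W$ is the Wasserstein distance and $E$ the entropy. Adams, Dirr, Peletier, and Zimmer~\cite{ADPZ} discovered that the two descriptions are linked by
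\begin{equation}\label{eq:main}
J_h(\rho\,;\rho_0)-\frac1{4h}W(\rho_0,\rho)^2\longrightarrow\frac12E(\rho)-\frac12E(\rho_0)\qquad\text{as }h\to0.
\end{equation}
They proved \eqref{eq:main} as a Gamma-limit in $\rho$, for densities on an interval that are uniformly close to a constant, with $\rho_0$ continuous. They also suggested that it might be true for all $\rho_0,\rho\in\P(\R^d)$.

\subsection*{Extensions based on the Fisher information}
Duong, Laschos, and Renger~\cite{DLR} used a dynamic formula for $J_h$ to prove the lower bound in all dimensions and the upper bound on the line. Erbar, Maas, and Renger~\cite{EMR} obtained Gamma-convergence on $\R^d$ for diffusion in a $\lambda$-convex $C^2$ potential, provided that $\rho_0$ has finite Fisher information. Their convergence is pointwise if $\rho$ has finite Fisher information too. When the Fisher information is integrable along the Wasserstein geodesic, the next term of the expansion is also known~\cite{CT,MTV}.

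\subsection*{Extensions based on the transport map}
Pal~\cite{Pal} proved pointwise convergence for continuous, compactly supported densities with a regular optimal map. Recently Cardoso-Perell\'o, Gonz\'alez-Sanz, and Nutz~\cite{CGN} allowed arbitrary densities with a finite moment of order $2+\beta$, $\beta>0$, assuming that the Brenier potential is $C^2$ with uniformly elliptic Hessian. Nenna, Pass, Pegon, and Tocquec~\cite{NPPT} treat more general costs, for Lipschitz densities and a contact set of class $C^{1,1}$.

\subsection*{The results of this paper}
Each of these works assumes some regularity of the data or of the optimal map. Our first theorem shows that none is needed. On $\R^d$, the limit \eqref{eq:main} holds pointwise for all $\rho_0,\rho\in\P(\R^d)$ for which its right-hand side is defined, and it holds as a Gamma-limit for every $\rho_0$. The proof does not use the dimension, and for $E(\rho_0)<\infty$ it applies to every $\RCD$ space.

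Our second theorem dispenses with curvature bounds, and in particular with the convexity of the potential. On a complete weighted manifold the only obstruction to Gamma-convergence is a volume growth faster than Gaussian.

\medskip
Sections~\ref{sec:model} and~\ref{sec:gf} describe the setting. The theorems are stated in Section~\ref{sec:central} and discussed in Section~\ref{sec:disc}. Section~\ref{sec:outline} reduces the first theorem to three lemmas, which are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. The second theorem is proved in Section~\ref{sec:manifold}. The appendix contains three examples that show the limits of the results.

\section{Microscopic model and rate functional}\label{sec:model}

Throughout, $(X,\sd)$ is a complete separable metric space, and $m$ is a Borel measure with full support that is finite on bounded sets. We consider two classes of such spaces.
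\begin{itemize}
\item \emph{$\RCD$ spaces}~\cite{AGS2,AGMR}. These are the spaces on which the entropy is $K$-convex along Wasserstein geodesics and the heat flow is linear. The basic example is $\R^d$ with Lebesgue measure. Others are $\R^d$ with $m=e^{-\Psi}dx$ for $K$-convex $\Psi$, and complete Riemannian manifolds with Ricci curvature at least $K$. We put $\kappa:=\max\{-K,0\}$.
\item \emph{Weighted manifolds}. Here $X$ is a complete, connected, smooth Riemannian manifold without boundary, and $m=e^{-\Psi}\vol$ with $\Psi$ locally Lipschitz. Nothing is assumed about the curvature, or about $\Psi$ at infinity.
\end{itemize}

The particles follow the diffusion with Dirichlet form $\int|\nabla u|^2\,dm$. On a weighted manifold its generator is $\Delta-\nabla\Psi\cdot\nabla$. The transition kernels $P_t(x,dy)$ are absolutely continuous with respect to $m$, they form a semigroup, and the measure $m(dx)P_t(x,dy)$ is symmetric. We write $\mu\otimes P_t$ for $\mu(dx)P_t(x,dy)$, and $\mu P_t$ for its second marginal.

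Fix $o\in X$. We say that $m$ has \emph{at most Gaussian growth} if
\begin{equation}\label{eq:V}
\int_Xe^{-c\,\sd(o,x)^2}\,m(dx)<\infty\qquad\text{for some }c>0.
\end{equation}
This is automatic on $\RCD$ spaces~\cite{St06}, and it implies that $P_t(x,X)=1$~\cite{St94}. If \eqref{eq:V} fails, the kernels may lose mass, which does not affect the definitions below.

The relative entropy is $H(q\,|\,p):=\int\log\frac{dq}{dp}\,dq$ if $q\ll p$, and $+\infty$ otherwise. We shall use that it obeys the chain rule, is jointly convex, and decreases when passing to marginals. With $\Gamma(\rho_0,\rho)$ the set of couplings of $\rho_0$ and $\rho$, the rate functional is
\[
J_h(\rho\,;\rho_0):=\inf_{q\in\Gamma(\rho_0,\rho)}H(q\,|\,\rho_0\otimes P_h).
\]
Its derivation from the particle system can be found in~\cite[Sec.~2]{ADPZ}. Here we take the formula as a definition.

\section{Entropy and Wasserstein distance}\label{sec:gf}

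Let $\P(X)$ be the set of probability measures with $M_2(\rho):=\int\sd(o,x)^2\rho(dx)<\infty$. It carries the distance
\[
W(\rho_0,\rho)^2:=\min_{\gamma\in\Gamma(\rho_0,\rho)}\int\sd(x,y)^2\,\gamma(dx,dy),
\]
and convergence in $\P(X)$ always refers to $W$. By Kantorovich duality~\cite[Thm.~5.10]{Vil} there are Borel functions $a\colon X\to(-\infty,\infty]$ and $b\colon X\to[-\infty,\infty)$, with $a\in L^1(\rho_0)$ and $b\in L^1(\rho)$, such that
\begin{equation}\label{eq:kant}
b(y)-a(x)\le\sd(x,y)^2\quad\text{for all }x,y,\qquad\int b\,d\rho-\int a\,d\rho_0=W(\rho_0,\rho)^2.
\end{equation}

The entropy is $E(\rho):=\int f\log f\,dm$ if $\rho=fm$, and $+\infty$ if $\rho\not\ll m$. It is well defined in $(-\infty,\infty]$ when $\rho$ has bounded support. Under \eqref{eq:V} it is well defined on all of $\P(X)$, since
\begin{equation}\label{eq:E}
E(\rho)=H(\rho\,|\,m_c)-cM_2(\rho)-\log z,\qquad m_c:=z^{-1}e^{-c\,\sd(o,\cdot)^2}m,
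\end{equation}
where $z$ is the integral in \eqref{eq:V}. This formula also shows that $E$ is lower semicontinuous on $\P(X)$.

On an $\RCD$ space we use the following known facts.
\begin{enumerate}
\item[(R1)] Any two measures $\rho_0,\rho_1\in\P(X)$ of finite entropy are joined by a constant-speed geodesic $(\rho_t)_{t\in[0,1]}$ along which $t\mapsto E(\rho_t)+\frac\kappa2W(\rho_0,\rho_1)^2t^2$ is convex~\cite{AGS2,AGMR}.
\item[(R2)] If $\mu\in\P(X)$ and $t>0$, then $\mu P_t\in\P(X)$ and $E(\mu P_t)<\infty$. Moreover $\mu P_t\to\mu$ as $t\to0$~\cite{AGS2,AGMR}.
\item[(R3)] For all $x,y\in X$ and $t>0$,
\[
H\bigl(P_t(y,\cdot)\,|\,P_t(x,\cdot)\bigr)\le\frac{K\,\sd(x,y)^2}{2(e^{2Kt}-1)}\le\Bigl(\frac1{4t}+\frac\kappa2\Bigr)\sd(x,y)^2.
\]
The first inequality is the dual form of Wang's log-Harnack inequality~\cite{Wang}, proved for these spaces in~\cite[Lemma~4.6]{AGS3}. For $K=0$ the middle term means $\sd(x,y)^2/4t$.
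\end{enumerate}
On $\R^d$ with Lebesgue measure, (R1) is McCann's displacement convexity, (R2) is elementary, and (R3) is the formula for the relative entropy of two Gaussians with covariance $2tI$.

\section{The central statements}\label{sec:central}

Denote the left-hand side of \eqref{eq:main} by
\[
F_h(\rho\,;\rho_0):=J_h(\rho\,;\rho_0)-\frac1{4h}W(\rho_0,\rho)^2.
\]
We say that $F_h(\,\cdot\,;\rho_0)$ Gamma-converges to $F$ if the following hold for every $\rho\in\P(X)$:
\begin{itemize}
\item (Lower bound) $\liminf_{h\to0}F_h(\rho^h;\rho_0)\ge F(\rho)$ whenever $\rho^h\to\rho$;
\item (Recovery sequence) $\lim_{h\to0}F_h(\rho^h;\rho_0)=F(\rho)$ for some $\rho^h\to\rho$.
\end{itemize}

\begin{theorem}\label{th:rcd}
Let $X$ be $\R^d$ with Lebesgue measure, or any other $\RCD$ space, and let $\rho_0\in\P(X)$.
\begin{enumerate}
\item If $E(\rho_0)<\infty$, then
\[
\lim_{h\to0}F_h(\rho\,;\rho_0)=\frac12E(\rho)-\frac12E(\rho_0)\qquad\text{for every }\rho\in\P(X),
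\]
and $F_h(\,\cdot\,;\rho_0)$ Gamma-converges to the same limit.
\item If $E(\rho_0)=\infty$ and $X$ is a geodesic space, then $F_h(\rho\,;\rho_0)\to-\infty$ for every $\rho\in\P(X)$ with $E(\rho)<\infty$, and the Gamma-limit is identically $-\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:mfd}
Let $X$ be a weighted manifold.
\begin{enumerate}
\item If $\rho_0$ and $\rho$ have compact support and finite entropy, then $F_h(\rho\,;\rho_0)\to\frac12E(\rho)-\frac12E(\rho_0)$.
\item If \eqref{eq:V} holds, then $F_h(\,\cdot\,;\rho_0)$ Gamma-converges to $\frac12E(\cdot)-\frac12E(\rho_0)$ for every $\rho_0\in\P(X)$ with $E(\rho_0)<\infty$.
\item If \eqref{eq:V} fails, then $F_h(\,\cdot\,;\rho_0)$ Gamma-converges to the constant $-\infty$ for every compactly supported $\rho_0$ with $E(\rho_0)<\infty$.
\end{enumerate}
\end{theorem}

\section{Discussion}\label{sec:disc}

\emph{The narrow topology.}
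The lower bound comes from an inequality that holds for each $h$, combined with the lower semicontinuity of $E$. It therefore also holds along narrowly convergent sequences if $m(X)<\infty$, and on $\R^d$ along narrowly convergent sequences with bounded second moments. Since the recovery sequence in Theorem~\ref{th:rcd} is constant, that theorem contains the main result of~\cite{ADPZ}. On $\R^d$ the narrow lower bound is false without some control of the tails; see the remark following its proof in~\cite{EMR}.

\smallskip
\emph{Entropic optimal transport.}
Let $\rho_0,\rho\in\P(\R^d)$ have finite entropy. Inserting the Gaussian kernel with $\e=4h$ turns Theorem~\ref{th:rcd} into
\[
\min_{q\in\Gamma(\rho_0,\rho)}\Bigl\{\int|x-y|^2\,dq+\e H(q\,|\,\rho_0\otimes\rho)\Bigr\}
=W(\rho_0,\rho)^2-\frac d2\,\e\log(\pi\e)-\frac\e2\bigl(E(\rho_0)+E(\rho)\bigr)+o(\e).
\]
This is the expansion of~\cite{Pal,CGN}, now with no condition on the Brenier map and with second moments only.

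\smallskip
\emph{The origin of the factor $\frac12$.}
We cut the geodesic from $\rho_0$ to $\rho$ into $2n$ pieces. On the odd pieces the particles drift along the geodesic and diffuse freely, so they pay only for the drift. On the even pieces they perform such a motion backwards in time and become focused again, which in addition costs the change in entropy. The entropy is thus charged on every second piece. As the pieces become short, the charges add up to half of the total change.

\smallskip
\emph{Sources of the method.}
The idea of regularizing a geodesic by the heat flow is due to~\cite{EMR}. The case $n=1$ of Lemma~\ref{lem:zigzag} below is a static counterpart of the hat-function estimate of~\cite{BM,MTV}, which leaves an error of order one. Our contribution to the upper bound is to repeat that step on a fine partition, and to send $h$ to zero before the mesh. The rules of Lemma~\ref{lem:rules} are essentially known; see~\cite{Leo} for the structure of the Schr\"odinger problem and~\cite{BGL,Wang} for entropy-cost inequalities. The inequality $J_h\ge\frac12K_h$ goes back to~\cite{DLR}. Our proof of it combines the tilted measure of~\cite{ADPZ} with the integrated maximum principle~\cite[Ch.~12]{Gri}.

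\smallskip
\emph{Sharpness.}
The examples in the appendix show three things. The convergence in Theorem~\ref{th:rcd} can be arbitrarily slow. Without a curvature bound, pointwise convergence can fail for unbounded supports, so Gamma-convergence is the right notion in part 2 of Theorem~\ref{th:mfd}. Finally, a jump of $\Psi$ produces an additional term in the limit.

\smallskip
\emph{Future work.}
We do not determine where, between Lipschitz potentials and potentials with jumps, the expansion ceases to hold. Interacting particles and degenerate diffusions are not treated here either.

\section{Outline of the arguments}\label{sec:outline}

When $E(\rho_0)$ and $E(\rho)$ are finite we write
\[
D_h(\rho\,;\rho_0):=F_h(\rho\,;\rho_0)-\frac12E(\rho)+\frac12E(\rho_0)=J_h(\rho\,;\rho_0)-\frac12K_h(\rho\,;\rho_0).
\]
We repeatedly use the following diagonal argument. If $\rho^k\to\rho$ and $\limsup_{h\to0}F_h(\rho^k;\rho_0)\le c_k$ for each $k$, then there are $\rho^h\to\rho$ with $\limsup_{h\to0}F_h(\rho^h;\rho_0)\le\limsup_kc_k$.

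\subsection{The tilted pair measure}
The lower bound rests on the following lemma, which is proved in Section~\ref{sec:lower}. It holds in both classes of spaces and does not require \eqref{eq:V}.

\begin{lemma}\label{lem:Z}
Let $f_0,f$ be probability densities with respect to $m$, and let $a,b$ satisfy the inequality in \eqref{eq:kant}. Then for every $h>0$,
\[
Z_h:=\iint\sqrt{f_0(x)f(y)}\,\exp\Bigl[\frac{b(y)-a(x)}{4h}\Bigr]\,m(dx)P_h(x,dy)\le1.
\]
\end{lemma}

Let $\rho_0,\rho\in\P(X)$ with $\rho_0=f_0m$ of finite entropy. Assume either \eqref{eq:V} or that both measures have bounded support. We claim that
\begin{equation}\label{eq:lower}
F_h(\rho\,;\rho_0)\ge\frac12E(\rho)-\frac12E(\rho_0)\qquad\text{for all }h>0.
\end{equation}
Let $q\in\Gamma(\rho_0,\rho)$ have finite entropy relative to $\rho_0\otimes P_h$, with density $g$. Then $\rho=fm$ for some $f$. Choose $a,b$ as in \eqref{eq:kant} and set
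\[
G(x,y):=\frac12\log f(y)-\frac12\log f_0(x)+\frac{b(y)-a(x)}{4h}.
\]
The negative part of $G$ is $q$-integrable, $\int G\,dq=\frac12K_h(\rho\,;\rho_0)$, and $\int e^G\,d(\rho_0\otimes P_h)=Z_h$. Jensen's inequality gives
\[
\frac12K_h(\rho\,;\rho_0)-H(q\,|\,\rho_0\otimes P_h)=\int\log\frac{e^G}g\,dq\le\log Z_h\le0,
\]
which proves \eqref{eq:lower}. Under \eqref{eq:V}, the lower bound of the Gamma-convergence follows from the lower semicontinuity of $E$.

On $\R^d$, the probability measure $\tilde q_h:=Z_h^{-1}e^G\,(\rho_0\otimes P_h)$ is the tilted measure of~\cite{ADPZ}. As a by-product of our theorems, it approximates the optimal pair measure.

\begin{corollary}
Let $\rho_0,\rho$ have finite entropy, in the setting of Theorem~\ref{th:rcd} or of part 1 of Theorem~\ref{th:mfd}. Let $q_h$ be the minimizer in $J_h(\rho\,;\rho_0)$. Then $Z_h\to1$ and $H(q_h\,|\,\tilde q_h)\to0$.
\end{corollary}

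\begin{proof}
We have $0\le H(q_h\,|\,\tilde q_h)=D_h(\rho\,;\rho_0)+\log Z_h$, where $\log Z_h\le0$ and $D_h(\rho\,;\rho_0)\to0$.
\end{proof}

\subsection{Alternating forward and backward steps}
The upper bound uses the next two lemmas, which are proved in Section~\ref{sec:upper}.

\begin{lemma}\label{lem:rules}
Assume \eqref{eq:V}. Let $\mu,\nu,\sigma\in\P(X)$ and $s,t>0$.
\begin{enumerate}
\item (Composition) $J_{s+t}(\nu\,;\mu)\le J_s(\sigma\,;\mu)+J_t(\nu\,;\sigma)$.
\item (Time reversal) If $E(\mu),E(\nu)<\infty$, then $J_s(\nu\,;\mu)+E(\mu)=J_s(\mu\,;\nu)+E(\nu)$.
\item (Forward step) If $X$ is $\RCD$, then $J_s(\nu P_s\,;\mu)\le\bigl(\frac1{4s}+\frac\kappa2\bigr)W(\mu,\nu)^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:zigzag}
Let $X$ be $\RCD$, and let $(\rho_t)_{t\in[0,1]}$ be a constant-speed geodesic in $\P(X)$ of length $\ell$. For $n\in\N$ put $t_j:=j/2n$, and assume that $E(\rho_{t_{2k}})<\infty$ for $k=1,\dots,n$. Then for every $h>0$,
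\[
F_h(\rho_1;\rho_0)\le\frac{\kappa\ell^2}{4n}+\sum_{k=1}^n\Bigl[E(\rho_{t_{2k}})-E\bigl(\rho_{t_{2k-1}}P_{h/2n}\bigr)\Bigr].
\]
\end{lemma}

Write $e(t):=E(\rho_t)$. By (R2) and lower semicontinuity, $\liminf_{s\to0}E(\rho_tP_s)\ge e(t)$. Hence Lemma~\ref{lem:zigzag} yields
\begin{equation}\label{eq:zig}
\limsup_{h\to0}F_h(\rho_1;\rho_0)\le\frac{\kappa\ell^2}{4n}+\sum_{k=1}^n\bigl[e(t_{2k})-e(t_{2k-1})\bigr].
\end{equation}

\begin{proof}[Proof of part 1 of Theorem~\ref{th:rcd}]
In view of \eqref{eq:lower}, it suffices to show that $\limsup_{h\to0}D_h(\rho\,;\rho_0)\le0$ when $E(\rho)<\infty$. The constant sequence is then a recovery sequence.

Take the geodesic of (R1) from $\rho_0$ to $\rho_1:=\rho$. Subtracting $\frac12e(1)-\frac12e(0)=\frac12\sum_k[e(t_{2k})-e(t_{2k-2})]$ from \eqref{eq:zig}, we find
\[
\limsup_{h\to0}D_h(\rho\,;\rho_0)\le\frac{\kappa\ell^2}{4n}+\frac12\sum_{k=1}^n\bigl[e(t_{2k})-2e(t_{2k-1})+e(t_{2k-2})\bigr].
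\]
The function $\bar e(t):=e(t)+\frac\kappa2\ell^2t^2$ is finite, convex, and lower semicontinuous on $[0,1]$, and is therefore continuous. Its increments $\delta_j:=\bar e(t_j)-\bar e(t_{j-1})$ are nondecreasing in $j$. Replacing $e$ by $\bar e$ can only increase the last sum, which is thus at most
\[
\sum_{k=1}^n(\delta_{2k}-\delta_{2k-1})\le\sum_{j=2}^{2n}(\delta_j-\delta_{j-1})=\delta_{2n}-\delta_1.
\]
By continuity of $\bar e$ at $0$ and $1$, this tends to zero as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{th:rcd}]
Let $E(\rho)<\infty$. Since $X$ is geodesic, so is $\P(X)$, and we fix a geodesic from $\rho_0$ to $\rho_1:=\rho$. Suppose that $\Lambda:=\limsup_{h\to0}F_h(\rho\,;\rho_0)>-\infty$. By \eqref{eq:zig} with $n=1$, $\Lambda$ is finite.

Let $\tau\in(0,1]$ be such that $e(\tau)<\infty$. The composition rule and the geodesic property give
\[
F_h(\rho\,;\rho_0)\le F_{\tau h}(\rho_\tau;\rho_0)+F_{(1-\tau)h}(\rho\,;\rho_\tau),
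\]
where the last term is absent if $\tau=1$. We apply \eqref{eq:zig} with $n=1$ to the first term and part 1 to the second:
\[
\Lambda\le\frac{\kappa\ell^2}4+e(\tau)-e(\tau/2)+\frac12e(1)-\frac12e(\tau).
\]
Thus $e(\tau/2)\le\frac12e(\tau)+C$, with $C$ independent of $\tau$. Starting from $\tau=1$ we obtain $e(2^{-j})\le\max\{e(1),2C\}$ for all $j$. By lower semicontinuity $e(0)<\infty$, which is a contradiction.

Measures of finite entropy are dense by (R2), so the diagonal argument shows that the Gamma-limit is $-\infty$ everywhere.
\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{proof}[Proof of Lemma~\ref{lem:rules}]
For part 1, disintegrate $q\in\Gamma(\mu,\sigma)$ and $q'\in\Gamma(\sigma,\nu)$ as $q=\mu\otimes A$ and $q'=\sigma\otimes B$. By the chain rule, the entropy of $\mu(dx)A(x,dy)B(y,dz)$ relative to $\mu(dx)P_s(x,dy)P_t(y,dz)$ equals
\[
H(q\,|\,\mu\otimes P_s)+H(q'\,|\,\sigma\otimes P_t).
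\]
The $(x,z)$-marginal of the first measure lies in $\Gamma(\mu,\nu)$, and that of the second is $\mu\otimes P_{s+t}$. The claim follows by passing to these marginals.

For part 2, let $\mu=fm$ and $R:=m(dx)P_s(x,dy)$, so that $\mu\otimes P_s=f(x)R$. Let $q\in\Gamma(\mu,\nu)$. Since $f(x)>0$ for $q$-almost every $(x,y)$, we have $q\ll\mu\otimes P_s$ if and only if $q\ll R$. As $\log f\in L^1(\mu)$, it follows that
\[
H(q\,|\,\mu\otimes P_s)+E(\mu)=H(q\,|\,R).
\]
Since $R$ is symmetric, the right-hand side does not change when the two coordinates of $q$ are exchanged. It remains to take the infimum over $q$.

For part 3, let $\gamma\in\Gamma(\mu,\nu)$ be optimal for $W$. By the chain rule and (R3),
\[
H\bigl(\gamma(dx,dy)P_s(y,dz)\,\big|\,\gamma(dx,dy)P_s(x,dz)\bigr)\le\Bigl(\frac1{4s}+\frac\kappa2\Bigr)W(\mu,\nu)^2.
\]
The $(x,z)$-marginal of the first measure lies in $\Gamma(\mu,\nu P_s)$, and that of the second is $\mu\otimes P_s$.
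\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:zigzag}]
Put $s:=h/2n$ and $\sigma_k:=\rho_{t_{2k-1}}P_s$. By (R2), $\sigma_k\in\P(X)$ has finite entropy. Composition, followed by time reversal in the second term of each pair, gives
\begin{align*}
J_h(\rho_1;\rho_0)&\le\sum_{k=1}^n\bigl[J_s(\sigma_k;\rho_{t_{2k-2}})+J_s(\rho_{t_{2k}};\sigma_k)\bigr]\\
&=\sum_{k=1}^n\bigl[J_s(\sigma_k;\rho_{t_{2k-2}})+J_s(\sigma_k;\rho_{t_{2k}})+E(\rho_{t_{2k}})-E(\sigma_k)\bigr].
\end{align*}
Each of the $2n$ terms $J_s$ in the last line is a forward step over the distance $\ell/2n$. Their sum is therefore at most
\[
2n\Bigl(\frac{2n}{4h}+\frac\kappa2\Bigr)\frac{\ell^2}{4n^2}=\frac{\ell^2}{4h}+\frac{\kappa\ell^2}{4n}.\qedhere
\]
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
Truncating both $a$ and $b$ at the levels $\pm N$ preserves the inequality in \eqref{eq:kant}. By Fatou's lemma we may therefore assume that $a$ and $b$ are bounded. Define
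\[
\psi_0(x):=\sup_y\frac{b(y)-\sd(x,y)^2}{4h},\qquad\psi_t(y):=\inf_x\Bigl\{\psi_0(x)+\frac{\sd(x,y)^2}{4t}\Bigr\}\quad(t>0).
\]
Then $\psi_0\le a/4h$ and $\psi_h\ge b/4h$. The function $\psi_0$ is bounded and Lipschitz. Hence its Hopf--Lax evolution $(t,y)\mapsto\psi_t(y)$ is bounded and Lipschitz, and it satisfies
\begin{equation}\label{eq:HJ}
\partial_t\psi_t+|\nabla\psi_t|^2\le0\qquad m\text{-a.e., for a.e. }t>0;
\end{equation}
see~\cite[Sec.~3]{AGS1}.

Let $u_t\ge0$ be the solution of the heat equation with initial datum $\sqrt{f_0}\,e^{-\psi_0}\in L^2(m)$, and set $I(t):=\int u_t^2e^{2\psi_t}\,dm$. This function is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$, and $I(0)=1$. For $t>0$ the function $u_te^{2\psi_t}$ belongs to the domain of the Dirichlet form. Using it as a test function and applying \eqref{eq:HJ}, we obtain for almost every $t$
\begin{align*}
I'(t)&=2\int\bigl(-|\nabla u_t|^2-2u_t\nabla u_t\cdot\nabla\psi_t+u_t^2\,\partial_t\psi_t\bigr)e^{2\psi_t}\,dm\\
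&\le-2\int\bigl(|\nabla u_t|-u_t|\nabla\psi_t|\bigr)^2e^{2\psi_t}\,dm\le0.
\end{align*}
By the symmetry of the kernel and the Cauchy--Schwarz inequality,
\[
Z_h\le\int\sqrt f\,e^{\psi_h}u_h\,dm\le I(h)^{1/2}\le1.\qedhere
\]
\end{proof}

\section{Removing the curvature bound}\label{sec:manifold}

In this section $X$ is a weighted manifold, and we prove Theorem~\ref{th:mfd}.

\subsection{Compactly supported measures}
Let $S$ be a compact set containing the supports of $\rho_0$ and $\rho$. To prove part 1 we compare $X$ with a closed manifold that carries no potential.

Put $r:=\operatorname{diam}S+1$. Choose a bounded, smooth, connected domain $\Omega$ containing $\{\sd(\cdot,S)\le r\}$. Embed a neighbourhood of $\overline\Omega$ isometrically in a closed connected Riemannian manifold $N$, by doubling a larger domain. (If $X$ is compact, take $\Omega=N=X$.) The distances of $X$ and $N$ agree on $S\times S$, and $\partial\Omega$ has distance at least $r$ from $S$ in $N$.

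Let $k^N_t$ be the heat kernel of the Laplace--Beltrami operator on $N$, and let $k_t^\Omega$ be its Dirichlet heat kernel on $\Omega$. The maximum principle gives
\[
0\le k_h^N(x,y)-k_h^\Omega(x,y)\le\sup_{t\le h,\ z\in\partial\Omega}k_t^N(z,y)\qquad\text{for }x,y\in S.
\]
Varadhan's formula states that $4t\log k_t^N\to-\sd_N^2$ uniformly on $N\times N$ as $t\to0$~\cite[Thm.~5.2.1]{Hsu}. The supremum is therefore at most $e^{-(r^2-o(1))/4h}$, while $k_h^N\ge e^{-((r-1)^2+o(1))/4h}$ on $S\times S$. This yields the familiar principle of not feeling the boundary:
\begin{equation}\label{eq:boundary}
k_h^\Omega/k_h^N\to1\qquad\text{uniformly on }S\times S.
\end{equation}

Next we consider the potentials $\Psi$ and $-\Psi$ together, and mark the corresponding objects by $+$ and $-$. Let $k_h^\pm$ be the densities of $P_h^\pm$ with respect to $\vol$, and let $L$ be a bound for $|\nabla\Psi|$ on $\Omega$. Let $Y$ be the diffusion with generator $\Delta$ started at $x\in S$. Denote its driving Brownian motion by $B$ and its exit time from $\Omega$ by $T$. On $\{T>h\}$ put
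\[
M^\pm:=\exp\Bigl[\mp\frac1{\sqrt2}\int_0^h\nabla\Psi(Y_t)\cdot dB_t-\frac14\int_0^h|\nabla\Psi(Y_t)|^2\,dt\Bigr].
\]
By Girsanov's theorem, $P_h^\pm(x,A)\ge\mathbb E[M^\pm;\,Y_h\in A,\,T>h]$ for all Borel sets $A$. Since $M^+M^-\ge e^{-L^2h/2}$, the Cauchy--Schwarz inequality gives
\[
\mathbb P(Y_h\in A,\,T>h)^2\le e^{L^2h/2}\,P_h^+(x,A)\,P_h^-(x,A).
\]
Differentiating these measures and using \eqref{eq:boundary}, we find $k_h^+k_h^-\ge(1-o(1))(k_h^N)^2$ almost everywhere on $S\times S$, with a uniform error. Consequently, uniformly in $q\in\Gamma(\rho_0,\rho)$,
\[
H(q\,|\,\rho_0\otimes P_h^+)+H(q\,|\,\rho_0\otimes P_h^-)\le2H(q\,|\,\rho_0\otimes P_h^N)+o(1).
\]
For measures on $S$ the three Wasserstein distances coincide, and $E^\pm(\mu)=E^N(\mu)\pm\int\Psi\,d\mu$. Taking the infimum over $q$ therefore gives
\[
D_h^+(\rho\,;\rho_0)+D_h^-(\rho\,;\rho_0)\le2D_h^N(\rho\,;\rho_0)+o(1).
\]
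Both terms on the left are nonnegative by \eqref{eq:lower}. The right-hand side tends to zero by Theorem~\ref{th:rcd}, because a closed manifold is $\RCD$ for some $K$. Hence $D_h^+(\rho\,;\rho_0)\to0$, which is part 1.

\subsection{The cost of standing still}
The recovery sequence will leave the tail of $\rho_0$ in place. The next lemma shows that this costs nothing in the limit.

\begin{lemma}\label{lem:still}
Assume \eqref{eq:V}, and let $\sigma\in\P(X)$ have finite entropy. Then $J_h(\sigma\,;\sigma)\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
We first show that $\sigma P_s\to\sigma$ in $\P(X)$. Fix $s\le1/(8c)$, with $c$ as in \eqref{eq:V}. Let $B_R$ be a ball around $o$, so large that $B_R\times B_R$ has probability at least $\frac12$ under $\sigma\otimes P_s$. Let $q_R$ be $\sigma\otimes P_s$ conditioned on this set, and call its marginals $\mu_R$ and $\nu_R$. By the chain rule,
\[
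J_s(\nu_R;\mu_R)\le H(q_R\,|\,\mu_R\otimes P_s)\le H(q_R\,|\,\sigma\otimes P_s)\le\log2.
\]
Since $\mu_R\le2\sigma$, both $E(\mu_R)$ and $M_2(\mu_R)$ are bounded above independently of $R$ and $s$. By \eqref{eq:E},
\[
-E(\nu_R)\le\log z+2cM_2(\mu_R)+2cW(\mu_R,\nu_R)^2.
\]
Inserting these bounds in \eqref{eq:lower} gives
\[
\frac1{4s}W(\mu_R,\nu_R)^2\le C+cW(\mu_R,\nu_R)^2,
\]
with $C>0$ independent of $R$ and $s$. Thus $W(\mu_R,\nu_R)^2\le8Cs$. The transport cost is narrowly lower semicontinuous, so letting $R\to\infty$ shows that $\sigma P_s\in\P(X)$ and $W(\sigma,\sigma P_s)^2\le8Cs$.

Since $J_s(\sigma P_s;\sigma)=0$, inequality \eqref{eq:lower} shows that $E(\sigma P_s)\le E(\sigma)<\infty$. Composition and time reversal now give
\[
0\le J_{2s}(\sigma\,;\sigma)\le J_s(\sigma P_s;\sigma)+J_s(\sigma\,;\sigma P_s)=E(\sigma)-E(\sigma P_s).
\]
The right-hand side tends to zero by the lower semicontinuity of $E$.
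\end{proof}

\subsection{The recovery sequence}
We prove part 2. The lower bound was shown in Section~\ref{sec:outline}, and it settles the case $E(\rho)=\infty$. If $E(\rho)<\infty$, the normalized restrictions of $\rho$ to large balls converge to $\rho$ in $\P(X)$, and their entropies converge to $E(\rho)$. By the diagonal argument we may therefore assume that $\rho$ has compact support $S$. It then suffices to find $\rho^k\to\rho$ such that $E(\rho^k)\to E(\rho)$ and $\lim_{h\to0}D_h(\rho^k;\rho_0)=0$ for each large $k$.

Because $W^2$ is divided by $h$, we need to know $W(\rho_0,\rho^k)$ exactly. We achieve this by truncating a Kantorovich potential. Let $\gamma\in\Gamma(\rho_0,\rho)$ be optimal. By~\cite[Thm.~5.10]{Vil} there is $\psi\colon S\to[-\infty,\infty)$ such that
\[
\ph(x):=\inf_{y\in S}\bigl\{\sd(x,y)^2-\psi(y)\bigr\}
\]
satisfies $\ph(x)+\psi(y)=\sd(x,y)^2$ for $\gamma$-almost every $(x,y)$. As $\ph$ is finite at some point, $\psi$ is bounded above on $S$. Hence $\ph$ is finite and continuous, and $\ph\ge\sd(\cdot,S)^2-C$. The sets $A_k:=\{\ph\le k\}$ are thus compact and increase to $X$. We take $k$ so large that $S\subset A_k$ and $\rho_0(A_k)>0$. Define
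\[
\gamma_k:=\gamma|_{A_k\times X}+(\mathrm{id},\mathrm{id})_\#\bigl(\rho_0|_{X\setminus A_k}\bigr),
\]
and let $\rho^k$ be the second marginal of $\gamma_k$. The first marginal is $\rho_0$.

We claim that $\gamma_k$ is optimal. Put $\ph_k:=\min\{\ph,k\}$. For $\gamma$-almost every $(x,y)\in A_k\times X$ and all $x'\in X$,
\[
\sd(x',y)^2-\ph_k(x')\ge\sd(x',y)^2-\ph(x')\ge\psi(y)=\sd(x,y)^2-\ph_k(x).
\]
For $x\notin A_k$ and $y=x$ we have $\sd(x',y)^2-\ph_k(x')\ge-k=\sd(x,y)^2-\ph_k(x)$. Therefore the bounded functions $\ph_k$ and $\psi_k(y):=\inf_{x'}\{\sd(x',y)^2-\ph_k(x')\}$ satisfy $\ph_k(x)+\psi_k(y)\le\sd(x,y)^2$ everywhere, with equality $\gamma_k$-almost everywhere. This proves the claim.

The part of $\rho^k$ in $A_k$ increases to $\rho$, and the remaining part $\rho_0|_{X\setminus A_k}$ decreases to zero. Dominated convergence gives $\rho^k\to\rho$ in $\P(X)$ and $E(\rho^k)\to E(\rho)$.

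Now fix $k$. Let $\theta:=\rho_0(A_k)$, let $\mu$ and $\nu$ be the marginals of $\theta^{-1}\gamma|_{A_k\times X}$, and let $\sigma$ be the normalized restriction of $\rho_0$ to $X\setminus A_k$. (If $\theta=1$, omit all terms with $\sigma$.) These measures have finite entropy, and
\[
\rho_0=\theta\mu+(1-\theta)\sigma,\qquad\rho^k=\theta\nu+(1-\theta)\sigma.
\]
The optimality of $\gamma_k$ gives $W(\rho_0,\rho^k)^2\ge\theta W(\mu,\nu)^2$. Since $\mu$ and $\nu$ are singular with respect to $\sigma$, we have $E(\rho^k)-E(\rho_0)=\theta(E(\nu)-E(\mu))$. Together with the joint convexity of $H$ this yields
\[
0\le D_h(\rho^k;\rho_0)\le\theta D_h(\nu\,;\mu)+(1-\theta)J_h(\sigma\,;\sigma).
\]
As $h\to0$, the first term on the right tends to zero by part 1, and the second by Lemma~\ref{lem:still}. This proves part 2.

\subsection{Necessity of the growth condition}
Suppose that \eqref{eq:V} fails. For each $k\in\N$ there is a ball $B_k$ with $z_k:=\int_{B_k}e^{-k\,\sd(o,\cdot)^2}dm\ge e^{k^2}$. Set $\sigma_k:=z_k^{-1}e^{-k\,\sd(o,\cdot)^2}m|_{B_k}$ and
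\[
\alpha_k:=-E(\sigma_k)=kM_2(\sigma_k)+\log z_k.
\]
The numbers $\theta_k:=\sqrt k/\alpha_k$ satisfy $\theta_k\le k^{-3/2}$ and $\theta_kM_2(\sigma_k)\le k^{-1/2}$.

Let $\rho$ have compact support and finite entropy. The compactly supported measures $\rho^k:=(1-\theta_k)\rho+\theta_k\sigma_k$ converge to $\rho$ in $\P(X)$, and by convexity
\[
E(\rho^k)\le(1-\theta_k)E(\rho)-\sqrt k\longrightarrow-\infty.
\]
By part 1 and the diagonal argument, the Gamma-limit at $\rho$ is $-\infty$. Such measures $\rho$ are dense in $\P(X)$, so part 3 follows. \qed

\appendix
\section{Three examples}

\subsection{There is no rate of convergence}
Let $X=\R$ with Lebesgue measure, and let $\omega(h)>0$ tend to zero as $h\to0$. Choose integers $0<n_1<n_2<\cdots$ such that $h_k:=n_k^{-2}$ satisfies $\omega(h_k)\le8^{-k}$. For $0<\delta<1$ let $\rho_0$ have the density
\[
\frac1{2\pi}\Bigl(1+\delta\sum_{k\ge1}2^{-k}\cos n_kx\Bigr)\qquad\text{on }[0,2\pi].
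\]
The Fourier transform at frequency $n_k$ shows that $\|\rho_0-\rho_0P_{h_k}\|_{L^1}\ge\frac12\delta2^{-k}(1-e^{-1})\ge\frac14\delta2^{-k}$. By Pinsker's inequality,
\[
D_{h_k}(\rho_0;\rho_0)=J_{h_k}(\rho_0;\rho_0)\ge H(\rho_0\,|\,\rho_0P_{h_k})\ge\frac{\delta^2}{32}\,4^{-k}.
\]
Hence $D_h(\rho_0;\rho_0)/\omega(h)$ is unbounded as $h\to0$, although the density is continuous and nearly constant on $[0,2\pi]$.

\subsection{Pointwise convergence can fail without a curvature bound}
For $k\ge1$ let $I_k:=[4k,4k+1]$ and $I_k':=[4k+2,4k+3]$. Choose a smooth $\Psi\ge0$ on $\R$ that equals $x^2$ for $x\le-1$, vanishes on all $I_k$ and $I'_k$, and is at least $4^k$ on $[4k+\frac54,4k+\frac74]$. Then \eqref{eq:V} holds. The densities
\[
\rho_0:=\sum_k2^{-k}1_{I_k},\qquad\rho:=\sum_k2^{-k}1_{I_k'}
\]
have finite entropy and finite second moment. We show that $J_h(\rho\,;\rho_0)=\infty$ for every $h>0$.

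Every $q\in\Gamma(\rho_0,\rho)$ gives mass at least $2^{-k}$ to $U_k:=\{x\le4k+1,\ y\ge4k+2\}$. Let $u$ equal $1$ to the left of $4k+\frac54$ and $0$ to the right of $4k+\frac74$, and let it be affine in between. Then $u\in L^2(m)$. Since $\rho_0\le m$, the spectral theorem gives
\[
(\rho_0\otimes P_h)(U_k)\le\iint(u(x)-u(y))^2\,m(dx)P_h(x,dy)\le2h\int|u'|^2\,dm\le4he^{-4^k}.
\]
The inequality $H(q\,|\,p)\ge q(U)\log(1/p(U))-\log2$ now shows that, for all large $k$,
\[
H(q\,|\,\rho_0\otimes P_h)\ge2^{-k}\bigl(4^k-\log(4h)\bigr)-\log2.
\]
The right-hand side tends to infinity with $k$.

\subsection{A jump in the potential changes the limit}
Let $\Psi:=\alpha1_{(0,\infty)}$ on $\R$, with $\alpha\ne0$. The diffusion is a skew Brownian motion with parameter $\beta:=1/(1+e^\alpha)$. If $g_h$ is the Gaussian kernel, its transition density with respect to Lebesgue measure is~\cite{Wal}
\[
g_h(y-x)+(2\beta-1)\operatorname{sgn}(y)\,g_h(|x|+|y|).
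\]
For $x<0$ this equals $2\beta g_h(y-x)$ if $y>0$, and it is at most $2g_h(y-x)$ if $y<0$.

Let $\rho_0,\rho\in\P(\R)$ have finite entropy and be concentrated on $(-\infty,0)$ and $(0,\infty)$, respectively. Mark objects without potential by $0$. Then $F_h(\rho\,;\rho_0)=F_h^0(\rho\,;\rho_0)-\log2\beta$. If $\rho^h\to\rho$, then $\rho^h((-\infty,0])\to0$, and therefore $F_h(\rho^h;\rho_0)\ge F_h^0(\rho^h;\rho_0)-\log2\beta-o(1)$. Moreover $E(\rho)=E^0(\rho)+\alpha$ and $E(\rho_0)=E^0(\rho_0)$. By Theorem~\ref{th:rcd}, both the pointwise limit and the Gamma-limit at $\rho$ equal
\[
\frac12E(\rho)-\frac12E(\rho_0)+\log\cosh\frac\alpha2.
\]

\end{document}
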